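\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\renewcommand{\thedefinition}{\arabic{section}.\arabic{definition}}
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\renewcommand{\thelemma}{\arabic{section}.\arabic{lemma}}
\renewcommand{\theremark}{\arabic{section}.\arabic{remark}}

\begin{document}
\title{Second-Order Random Number Generation and Source Coding for Mixed Sources: Clipped Mass Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nomura and Han determined the second-order resolvability of a mixture of two i.i.d.\ sources on a countable alphabet, together with its second-order intrinsic randomness and fixed-length source coding rate. We give a short proof of these theorems under the original hypotheses. It uses one quantity, the mass that remains when every probability is clipped at a common level. This quantity bounds the optimal error of each problem from both sides, and a pointwise inequality reduces its value for a mixture to its values for the components. Beyond elementary probability, only the central limit theorem is needed, and the self-information of the mixture is never used. Countable mixtures, Markovian components and general mixtures are also treated.
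\end{abstract}

\section{Introduction}
\IEEEPARstart{R}{andom} number generation has two basic directions. In the {\it resolvability} problem, a given source is imitated by a function of a uniform random number, which should take few values. In the {\it intrinsic randomness} problem, a function of the source imitates a uniform random number, which should take many values. The optimal {\it first-order} rates are due to Han and Verd\'u \cite{HV}, Steinberg and Verd\'u \cite{SV}, Vembu and Verd\'u \cite{VV}, and Han \cite{Han}. Hayashi \cite{Hay} obtained the {\it second-order} rates of intrinsic randomness and of fixed-length source coding, and evaluated them for i.i.d.\ sources.

Nomura and Han \cite{NH} computed all three second-order rates for {\it mixed} sources, whose self-information need not be asymptotically normal. Their main theorem \cite[Theorem 5.1]{NH} gives the resolvability of a mixture of two i.i.d.\ sources on a countable alphabet. Its proof has three stages. Two conversion lemmas, quoted from \cite{Han}, bound the variational distance by tails of the self-information of the mixture. A further lemma, which involves a change of measure, compares this self-information with that of each component. Finally, the slack parameters introduced by these lemmas are removed in each of three cases.

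In this paper we prove the same theorem from the definitions, by means of the {\it clipped mass}
\[
C(P,t)=\sum_z\min\{P(z),1/t\}.
\]
Let $P=\sum_i w(i)P_i$, and let $D$ be the least variational distance with which $P$ can be generated from $M$ equally likely values. Termwise inequalities show that, for every $n\ge1$,
\begin{equation}\label{eq:chain}
\sum_i w(i)\,C(P_i,nM)-\frac1n\ \le\ \frac D2\ \le\ \sum_i w(i)\,C(P_i,w(i)M).
\end{equation}
Each term involves only one component. At block length $n$, the factors $n$ and $w(i)$ change $\log M$ by $o(\sqrt n)$, so the central limit theorem gives both sides the same limit, and the theorem follows. The argument needs no conversion lemma, change of measure, typical set or method of types. Intrinsic randomness and source coding follow from the same limit.

Among related works, Polyanskiy, Poor and Verd\'u \cite{PPV11} treated a mixture of two binary symmetric channels. Comparing the likelihood of a mixture with those of its components has remained the standard method; see Yagi, Han and Nomura \cite{YHN} and, recently, Han and Yagi \cite{HY}. The closest work to ours is that of Leditzky and Datta \cite{LD} on mixed quantum sources. Their source coding converse already proceeds component by component, and the left half of (\ref{eq:chain}) is in substance its classical form. Their direct part uses a universal code that extends the one in \cite{Hay}, and it recovers the classical source coding theorem for {\it finite} alphabets. The right half of (\ref{eq:chain}) replaces that construction and holds for {\it countable} alphabets.

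The individual tools are not new. The quantity $1-C(P,t)$ is the $E_\gamma$ divergence \cite{PPV10,LCV} of $P$ from counting measure, with $\gamma=1/t$. It is also the mass discarded in smoothing the min-entropy, whose role in randomness extraction is well known \cite{RW,NY,RC}. Rounding probabilities to multiples of $1/M$ is customary in resolvability (cf.\ \cite{HV,Han,LCV}). Other borrowed devices are credited where they occur. Our contribution is the observation that, when this one quantity is kept throughout, both the mixture step and the operational steps become termwise inequalities.

Section II defines the three rates, and Section III states the key lemmas for mixed sources. Sections IV, V and VI treat resolvability, intrinsic randomness and source coding. Section VII covers more general mixtures, and Section VIII concludes. Appendices A and B contain the entire proof of the main theorem.

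\section{Second-Order Asymptotics}
Logarithms are natural. We write $u\wedge v=\min\{u,v\}$ and $u^+=\max\{u,0\}$, and set $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$. If $Z,Z'$ have distributions $P,Q$ on a countable set, their variational distance $d(Z,Z')=\sum_z|P(z)-Q(z)|$ satisfies
\begin{equation}\label{eq:tv}
\tfrac12 d(Z,Z')=\sum_z\bigl(P(z)-Q(z)\bigr)^+=1-\sum_z\bigl(P(z)\wedge Q(z)\bigr).
\end{equation}
Let $U_M$ be uniform on ${\cal U}_M=\{1,\dots,M\}$. Let ${\bf Y}=\{Y^n\}_{n\ge1}$ be a source with countable alphabet ${\cal Y}$, and let $P_n$ be the distribution of $Y^n$. Given a first-order rate $a$ and positive integers $M_n$, put
\[
\rho_n=\frac{\log M_n-na}{\sqrt n}.
\]
The following quantities are those of \cite{NH}.

\begin{definition}[$(a,\delta)$-resolvability]
$S_r(a,\delta|{\bf Y})$ is the infimum of the $R$ for which some mappings $\phi_n:{\cal U}_{M_n}\to{\cal Y}^n$ satisfy
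\[
\limsup_{n\to\infty}\rho_n\le R,\qquad \limsup_{n\to\infty}d(Y^n,\phi_n(U_{M_n}))\le\delta.
\]
\end{definition}

\begin{definition}[$(a,\delta)$-intrinsic randomness]
$S_\iota(a,\delta|{\bf Y})$ is the supremum of the $R$ for which some mappings $\phi_n:{\cal Y}^n\to{\cal U}_{M_n}$ satisfy
\[
\liminf_{n\to\infty}\rho_n\ge R,\qquad \limsup_{n\to\infty}d(U_{M_n},\phi_n(Y^n))\le\delta.
\]
\end{definition}

\begin{definition}[$(a,\varepsilon)$-fixed-length source coding rate]
$L_f(a,\varepsilon|{\bf Y})$ is the infimum of the $R$ for which some encoders $\varphi_n:{\cal Y}^n\to{\cal U}_{M_n}$ and decoders $\psi_n:{\cal U}_{M_n}\to{\cal Y}^n$ satisfy
\[
\limsup_{n\to\infty}\rho_n\le R,\qquad \limsup_{n\to\infty}\Pr\{\psi_n(\varphi_n(Y^n))\ne Y^n\}\le\varepsilon.
\]
\end{definition}

In each problem, such an $R$ is called {\it achievable}.

\section{Second-Order Asymptotics for Mixed Sources}
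For $i=1,2$, let $Y_i^n$ consist of $n$ independent copies of a random variable $Y_i$ on ${\cal Y}$, and let $P_{i,n}$ be its distribution. Until Section VII, the source ${\bf Y}$ is the mixture
\[
P_n=w(1)P_{1,n}+w(2)P_{2,n},\qquad w(1),w(2)>0,\quad w(1)+w(2)=1.
\]
As in \cite{NH}, the mean $H_i$ and the variance $\sigma_i^2$ of $-\log P_{Y_i}(Y_i)$ are assumed finite. By the central limit theorem,
\begin{equation}\label{eq:clt}
\frac{-\log P_{i,n}(Y_i^n)-nH_i}{\sqrt n}\ \longrightarrow\ N(0,\sigma_i^2)\quad\text{in distribution}.
\end{equation}
Let $\Phi(x)=(2\pi)^{-1/2}\int_x^\infty e^{-z^2/2}\,dz$ be the {\it upper} Gaussian tail. All the rates will be expressed through the nonincreasing function
\begin{equation}\label{eq:J}
J_a(b)=\sum_{i:\,H_i>a}w(i)+\sum_{i:\,H_i=a}w(i)\,\Phi\!\left(\frac b{\sigma_i}\right).
\end{equation}
We allow $\sigma_i=0$, reading $\Phi(b/0)$ as $1$ for $b<0$ and as $0$ for $b\ge0$. This is the only reason for avoiding $b=0$ below.

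\begin{definition}[clipped mass]
For a distribution $P$ on a countable set and a real $t>0$,
\[
C(P,t)=\sum_z\Bigl(P(z)\wedge\frac1t\Bigr).
\]
\end{definition}

The clipped mass lies in $[0,1]$ and is nonincreasing in $t$. The next two lemmas contain all that we need about mixing.

\begin{lemma}\label{lem:mix}
If $P=\sum_iw(i)P_i$ is a finite or countable mixture with positive weights, then
\[
\sum_iw(i)\,C(P_i,t)\ \le\ C(P,t)\ \le\ \sum_iw(i)\,C(P_i,w(i)t).
\]
\end{lemma}

\begin{lemma}\label{lem:limit}
If $\log t_n=na+b\sqrt n+o(\sqrt n)$ with $b\ne0$, then $C(P_n,t_n)\to J_a(b)$.
\end{lemma}

Both lemmas are proved in Appendix A.

\section{$(a,\delta)$-Resolvability}
We begin with a bound for a single random variable $Z$, with distribution $P$ on a countable set ${\cal Z}$. List its positive probabilities as $p_1\ge p_2\ge\cdots$, padding with zeros if the list is finite, and put
\[
\tau(P,M)=\sum_{j>M}p_j.
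\]
This is the least mass that can lie outside a set of at most $M$ points.

\begin{lemma}\label{lem:res}
Let $M$ and $n$ be positive integers.
\begin{enumerate}
\item Some $\phi:{\cal U}_M\to{\cal Z}$ satisfies $\frac12d(Z,\phi(U_M))\le C(P,M)$.
\item Every $\phi:{\cal U}_M\to{\cal Z}$ satisfies $\frac12d(Z,\phi(U_M))\ge\tau(P,M)\ge C(P,nM)-\frac1n$.
\end{enumerate}
\end{lemma}

Lemmas \ref{lem:mix} and \ref{lem:res} together give (\ref{eq:chain}). We now state the main theorem. Its three cases are \cite[Theorem 5.1]{NH}.

\begin{theorem}[Nomura and Han]\label{th:res}
For $a>0$ and $0\le\delta<2$,
\begin{equation}\label{eq:res}
S_r(a,\delta|{\bf Y})=\inf\{b\mid J_a(b)\le\delta/2\}.
\end{equation}
In particular, the following hold when $\sigma_1,\sigma_2>0$.

{\it Case I} ($H_1=H_2$): $S_r(H_1,\delta|{\bf Y})$ is the solution $T_1$ of
\[
w(1)\Phi(T_1/\sigma_1)+w(2)\Phi(T_1/\sigma_2)=\delta/2.
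\]

{\it Case II} ($H_1>H_2$, $w(1)>\delta/2$): $S_r(H_1,\delta|{\bf Y})$ is the solution $T_2$ of
\[
w(1)\Phi(T_2/\sigma_1)=\delta/2.
\]

{\it Case III} ($H_1>H_2$, $w(1)<\delta/2$): $S_r(H_2,\delta|{\bf Y})$ is the solution $T_3$ of
\[
w(1)+w(2)\Phi(T_3/\sigma_2)=\delta/2.
\]
For $\delta=0$, the solution in Cases I and II is $+\infty$.
\end{theorem}

\begin{remark}
Formula (\ref{eq:res}) includes the boundary case $H_1>H_2$, $w(1)=\delta/2$. With positive variances it gives $-\infty$ at $a=H_1$ and $+\infty$ at $a=H_2$.
\end{remark}

Lemma \ref{lem:res} and Theorem \ref{th:res} are proved in Appendix B.

\section{$(a,\delta)$-Intrinsic Randomness}
For intrinsic randomness, $C$ and $\tau$ exchange roles. Let $Z$ and $P$ be as in Section IV.

\begin{lemma}\label{lem:ir}
Let $M$ be a positive integer.
\begin{enumerate}
\item Some $\phi:{\cal Z}\to{\cal U}_M$ satisfies $\frac12d(U_M,\phi(Z))\le1-\tau(P,M)$.
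\item Every $\phi:{\cal Z}\to{\cal U}_M$ satisfies $\frac12d(U_M,\phi(Z))\ge1-C(P,M)$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Nomura and Han]\label{th:ir}
For $a>0$ and $0\le\delta<2$,
\begin{equation}\label{eq:ir}
S_\iota(a,\delta|{\bf Y})=\sup\{b\mid 1-J_a(b)\le\delta/2\}.
\end{equation}
\end{theorem}

\begin{remark}
With $\Psi=1-\Phi$,
\[
1-J_a(b)=\begin{cases}
w(1)\Psi(b/\sigma_1)+w(2)\Psi(b/\sigma_2),&a=H_1=H_2,\\
w(2)\Psi(b/\sigma_2),&a=H_2<H_1,\\
w(2)+w(1)\Psi(b/\sigma_1),&a=H_1>H_2.
\end{cases}
\]
For positive variances these functions are continuous and strictly increasing. Equating them to $\delta/2$ gives the three cases of \cite[Theorem 6.1]{NH}.
\end{remark}

Lemma \ref{lem:ir} and Theorem \ref{th:ir} are proved in Appendix C.

\section{$(a,\varepsilon)$-Fixed-Length Source Coding}
Source coding requires no further lemma.

\begin{theorem}[Nomura and Han]\label{th:sc}
For $a>0$ and $0\le\varepsilon<1$,
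\begin{equation}\label{eq:sc}
L_f(a,\varepsilon|{\bf Y})=\inf\{b\mid J_a(b)\le\varepsilon\}.
\end{equation}
Hence the three cases of Theorem \ref{th:res} hold for $L_f$ with $\varepsilon$ in place of $\delta/2$, which is \cite[Theorem 7.1]{NH}.
\end{theorem}

\begin{IEEEproof}
A code of size $M$ reproduces at most $M$ sequences correctly, and these can be chosen freely. The least error probability is therefore $\tau(P_n,M)$. By Lemma \ref{lem:res} it lies between $C(P_n,nM)-1/n$ and $C(P_n,M)$. These are the only two bounds on the error used in the proof of Theorem \ref{th:res}, so that proof applies with $\varepsilon$ in place of $\delta/2$.
\end{IEEEproof}

\section{Second-Order Rates for Mixed Sources: General Cases}
The proofs of (\ref{eq:res}), (\ref{eq:ir}) and (\ref{eq:sc}) use the structure of the source only through Lemma \ref{lem:limit}. To obtain \cite[Theorems 8.1--8.3]{NH}, and their counterparts for the other two problems, we extend that lemma. In each setting below, if the components of entropy $a$ have positive total weight and positive variances, then $J_a$ is continuous and strictly decreasing. The resolvability is then the root of $J_a(b)=\delta/2$ whenever a root exists, which is the form given in \cite{NH}.

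\subsection{Mixture of Countably Many i.i.d.\ Sources}
\begin{theorem}\label{th:count}
Let $P_n=\sum_iw(i)P_{i,n}$ be a countable mixture of i.i.d.\ sources on a countable alphabet, with every $H_i$ and $\sigma_i$ finite. Then (\ref{eq:res}), (\ref{eq:ir}) and (\ref{eq:sc}) hold, with $J_a$ given by (\ref{eq:J}).
\end{theorem}

\begin{IEEEproof}
Discard the components of weight zero. Appendix A applies as written, since $0\le C\le1$ allows the limit to be taken inside the sums.
\end{IEEEproof}

\subsection{Mixture of Countably Many Markovian Sources}
Now let ${\cal Y}$ be finite, and let component $i$ be a stationary Markov chain with irreducible transition matrix $Q_i$. Let $H_i$ be its entropy rate, and put
\begin{equation}\label{eq:var}
\sigma_i^2=\lim_{n\to\infty}\frac1n\operatorname{Var}\bigl[\log P_{i,n}(Y_i^n)\bigr].
\end{equation}

\begin{theorem}\label{th:markov}
The conclusion of Theorem \ref{th:count} holds for every countable mixture of such chains.
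\end{theorem}

\begin{IEEEproof}
Only (\ref{eq:clt}) has to be checked. We use the central limit theorem for Markov chains \cite{Chung} (cf.\ \cite[Theorem 12]{KV}). It states that if $(X_k)$ is a stationary irreducible chain on a finite set, $f$ is a real function and $V_n=\sum_{k\le n}f(X_k)$, then $\operatorname{Var}(V_n)/n$ has a finite limit $\sigma^2$ and $(V_n-EV_n)/\sqrt n\to N(0,\sigma^2)$ in distribution. Apply it to the chain of consecutive pairs $(y,y')$ with $Q_i(y'|y)>0$, taking $f(y,y')=-\log Q_i(y'|y)$. Then $V_n$ differs from $-\log P_{i,n}(Y_i^n)$ by a bounded amount, which gives (\ref{eq:clt}).
\end{IEEEproof}

\begin{remark}
The expression for $\sigma_i^2$ displayed in \cite[Section VIII-B]{NH} keeps only the covariances at lags $0$ and $1$. In general it must be replaced by (\ref{eq:var}). For example, let $Q(0|0)=Q(1|0)=1/2$ and $Q(0|1)=1$. Then $f(y,y')=(\log2)\mathbf 1\{y=0\}$ has covariance $v(-1/2)^l$ at lag $l$, where $v=\frac29(\log2)^2$. The truncated expression is $0$, whereas (\ref{eq:var}) equals $v/3$.
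\end{remark}

\subsection{Sources with General Mixture}
Let ${\cal Y}$ be finite and $P_n=\int P_{\theta,n}\,dw(\theta)$. Here $w$ is any probability measure, and the $P_{\theta,n}$ are i.i.d.\ sources that depend measurably on $\theta$, with entropies $H_\theta$ and variances $\sigma_\theta^2$.

\begin{theorem}\label{th:general}
Formulas (\ref{eq:res}), (\ref{eq:ir}) and (\ref{eq:sc}) hold with
\[
J_a(b)=w\{\theta\mid H_\theta>a\}+\int_{\{\theta\mid H_\theta=a\}}\Phi(b/\sigma_\theta)\,dw(\theta).
\]
\end{theorem}

\begin{IEEEproof}
Put $K=(n+1)^{|{\cal Y}|}$ and $s=t/(nK)$. We replace Lemma \ref{lem:mix} by
\begin{equation}\label{eq:genmix}
\int C(P_{\theta,n},t)\,dw(\theta)\ \le\ C(P_n,t)\ \le\ \int C(P_{\theta,n},s)\,dw(\theta)+\frac1n.
\end{equation}
The left inequality is the concavity of $x\mapsto x\wedge(1/t)$.

For the right one we use the set familiar from universal coding \cite{Hay,LD}. Partition ${\cal Y}^n$ into at most $K$ classes according to letter counts, and let $A$ be the union of the classes with at most $s$ elements. Since $|A|\le t/n$, the points of $A$ contribute at most $1/n$ to $C(P_n,t)$. Each $P_{\theta,n}$ is constant on classes, so it is less than $1/s$ outside $A$. Hence $P_n({\bf y})=\int\bigl(P_{\theta,n}({\bf y})\wedge\frac1s\bigr)dw(\theta)$ for ${\bf y}\notin A$. Summing over these ${\bf y}$ proves (\ref{eq:genmix}).

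Since $\log(nK)=o(\sqrt n)$, Lemma \ref{lem:limit} follows from (\ref{eq:genmix}), the single-component limit (\ref{eq:single}) and dominated convergence.
\end{IEEEproof}

\begin{remark}
Nomura and Han also express their results as an asymptotic equation for the optimal size. This form follows too, in all the settings above. Let all variances be positive, let $0<\delta<2$, and let $M_n^*$ be the least size from which $Y^n$ can be generated within distance $\delta$. The assertion is that
\[
G_n(M_n^*)\to\frac\delta2,\qquad\text{where}\quad
G_n(t)=\int\Phi\!\left(\frac{\log t-nH_\theta}{\sigma_\theta\sqrt n}\right)dw(\theta).
\]
To see this, let $t_n>0$ be arbitrary and $\log c_n=o(\sqrt n)$. Convergence to a continuous distribution function is uniform, and $\Phi$ is uniformly continuous. So for each $\theta$, (\ref{eq:exp}) shows that $C(P_{\theta,n},c_nt_n)$ differs by $o(1)$ from the integrand of $G_n(t_n)$. Lemma \ref{lem:mix} or (\ref{eq:genmix}), with dominated convergence, then gives $C(P_n,c_nt_n)=G_n(t_n)+o(1)$. As $G_n(1)\to1$, Lemma \ref{lem:res} implies that $M_n^*\ge2$ for large $n$. Applied at the sizes $M_n^*$ and $M_n^*-1$, the same lemma yields
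\[
C(P_n,nM_n^*)-\frac1n\ \le\ \frac\delta2\ <\ C(P_n,M_n^*-1)\ \le\ C(P_n,M_n^*/2).
\]
Both ends equal $G_n(M_n^*)+o(1)$, which proves the assertion.
\end{remark}

\section{Concluding Remarks}
We have derived the mixed-source theorems of \cite{NH} from the limit of one function. Three quantities lie between $C(P,nM)-1/n$ and $C(P,M)$: the optimal source coding error, half the optimal resolvability distance, and one minus half the optimal intrinsic randomness distance. This explains why the single function $J_a$ governs all three problems. Mixing causes no difficulty because $x\mapsto x\wedge(1/t)$ is concave and subadditive. The function $x\mapsto x\mathbf 1\{x\le1/t\}$, whose sum is the tail of the self-information, is not concave, and this is where the information spectrum proof needs a change of measure.

\appendices
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{Proofs of Lemmas \ref{lem:mix} and \ref{lem:limit}}
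\begin{IEEEproof}[Proof of Lemma \ref{lem:mix}]
For $x_i\ge0$ and $u>0$,
\[
\sum_iw(i)(x_i\wedge u)\ \le\ \Bigl(\sum_iw(i)x_i\Bigr)\wedge u\ \le\ \sum_i\bigl((w(i)x_i)\wedge u\bigr).
\]
Indeed, the left sum is at most each of $\sum_iw(i)x_i$ and $u$. The right sum either has a term equal to $u$ or equals $\sum_iw(i)x_i$. Take $x_i=P_i(z)$ and $u=1/t$, and sum over $z$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:limit}]
We write a minimum as a probability, as is done for random-coding bounds \cite{MG}. Let $W$ be exponential with mean one and independent of the sources, so that $\Pr\{W>\log x\}=1\wedge(1/x)$ for $x>0$. Then
\begin{equation}\label{eq:exp}
C(P_{i,n},t)=E\Bigl[1\wedge\frac1{tP_{i,n}(Y_i^n)}\Bigr]=\Pr\{W-\log P_{i,n}(Y_i^n)>\log t\}.
\end{equation}
Since $W/\sqrt n\to0$, (\ref{eq:clt}) shows that $Z_n=(W-\log P_{i,n}(Y_i^n)-nH_i)/\sqrt n$ tends to $N(0,\sigma_i^2)$ in distribution. Therefore
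\begin{equation}\label{eq:single}
C(P_{i,n},t_n)=\Pr\{Z_n>\sqrt n(a-H_i)+b+o(1)\}\ \longrightarrow\
\begin{cases}1,&H_i>a,\\ \Phi(b/\sigma_i),&H_i=a,\\ 0,&H_i<a.\end{cases}
\end{equation}
The sequence $w(i)t_n$ satisfies the same hypothesis as $t_n$, so it gives the same limit. Both bounds in Lemma \ref{lem:mix} thus tend to $J_a(b)$.
\end{IEEEproof}

\section{Proofs of Lemma \ref{lem:res} and Theorem \ref{th:res}}
\begin{IEEEproof}[Proof of Lemma \ref{lem:res}]
Write $Q$ for the distribution of $\phi(U_M)$, and use (\ref{eq:tv}).

1) Send $\lfloor MP(z)\rfloor$ points of ${\cal U}_M$ to each $z$. This uses at most $M$ points; send the others anywhere. Then $(P(z)-Q(z))^+\le P(z)\wedge(1/M)$ for every $z$. Sum over $z$.

2) $Q$ vanishes outside a set of at most $M$ points, so $\sum_z(P(z)-Q(z))^+\ge\tau(P,M)$. In $C(P,nM)=\sum_j\bigl(p_j\wedge\frac1{nM}\bigr)$, the first $M$ terms total at most $1/n$ and the others at most $\tau(P,M)$.
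\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:res}]
Let $T$ be the right side of (\ref{eq:res}). For a given $b$, write $t_n=e^{na+b\sqrt n}$. Since $a>0$, we have $t_n\to\infty$.

{\it 1) Direct Part:} Let $b>T$ with $b\ne0$, and take $M_n=\lceil t_n\rceil$, so that $\rho_n\to b$. By Lemmas \ref{lem:res} and \ref{lem:limit}, some $\phi_n$ satisfy
\[
\tfrac12d(Y^n,\phi_n(U_{M_n}))\le C(P_n,M_n)\to J_a(b)\le\delta/2.
\]
Thus $b$ is achievable.

{\it 2) Converse Part:} Suppose that $\limsup\rho_n\le R<T$, and choose $b\ne0$ with $R<b<T$. Then $nM_n\le t_n$ for large $n$. By the same two lemmas, all $\phi_n$ satisfy
\[
\tfrac12d(Y^n,\phi_n(U_{M_n}))\ge C(P_n,t_n)-\frac1n\to J_a(b)>\delta/2.
\]
Thus $R$ is not achievable, and (\ref{eq:res}) is proved.

If $\sigma_i>0$ then $H_i>0$, so (\ref{eq:res}) applies at $a=H_i$. In Cases I, II and III, the left side of the stated equation is $J_a$. It is continuous and strictly decreasing, with range $(0,1)$, $(0,w(1))$ and $(w(1),1)$, respectively. Hence $T$ is the unique solution when $\delta>0$, and $T=+\infty$ when $\delta=0$.
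\end{IEEEproof}

\section{Proofs of Lemma \ref{lem:ir} and Theorem \ref{th:ir}}
The mapping below reduces the rank of an outcome modulo $M$, an operation also used in the study of guessing \cite{BHL}. Its analysis is the standard round-robin argument of fair division (see, e.g., \cite{CKM}).

\begin{IEEEproof}[Proof of Lemma \ref{lem:ir}]
Write $q_m=\Pr\{\phi(Z)=m\}$, and use (\ref{eq:tv}).

1) Send the $j$th most likely outcome to the $m\in{\cal U}_M$ with $m\equiv j\pmod M$, and send outcomes of probability zero anywhere. For $m,m'\in{\cal U}_M$ we have $m+M>m'$, so
\[
q_m-p_m=\sum_{l\ge0}p_{m+M+lM}\le\sum_{l\ge0}p_{m'+lM}=q_{m'}.
\]
Averaging over $m'$ gives $q_m-1/M\le p_m$. Hence $\sum_m(q_m-1/M)^+\le p_1+\dots+p_M=1-\tau(P,M)$.

2) By the subadditivity of $x\mapsto x\wedge(1/M)$,
\[
\sum_m\Bigl(q_m\wedge\frac1M\Bigr)\le\sum_m\ \sum_{z:\,\phi(z)=m}\Bigl(P(z)\wedge\frac1M\Bigr)=C(P,M).
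\]
The left side equals $1-\frac12d(U_M,\phi(Z))$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:ir}]
Let $T$ be the right side of (\ref{eq:ir}), and again write $t_n=e^{na+b\sqrt n}$.

{\it 1) Direct Part:} Let $b<T$ with $b\ne0$, and take $M_n=\lceil t_n\rceil$, so that $\rho_n\to b$. By Lemmas \ref{lem:ir}, \ref{lem:res} and \ref{lem:limit}, some $\phi_n$ satisfy
\[
\tfrac12d(U_{M_n},\phi_n(Y^n))\le1-C(P_n,nM_n)+\frac1n\to1-J_a(b)\le\delta/2.
\]
Thus $b$ is achievable.

{\it 2) Converse Part:} Suppose that $\liminf\rho_n\ge R>T$, and choose $b\ne0$ with $T<b<R$. Then $M_n\ge t_n$ for large $n$, so all $\phi_n$ satisfy
\[
\tfrac12d(U_{M_n},\phi_n(Y^n))\ge1-C(P_n,t_n)\to1-J_a(b)>\delta/2.
\]
Thus $R$ is not achievable.
\end{IEEEproof}

\end{document}
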